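\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\len}{\mathfrak{l}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ed}{\operatorname{eff.dim}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Parabolic double Catalan monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk and Steinberg attached a double Catalan monoid to each parabolic
subgroup of a finite Coxeter group. They found the minimal dimension of an
effective representation for the trivial subgroup and for
$S_{n-1}\subset S_n$. We find this dimension, over any field, for all
parabolic subgroups in types $A_n$, $B_n$, $D_n$, $I_2(h)$ and $H_3$.
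In every type we exhibit a projective module which is a summand of all
effective modules. In the types listed it is itself effective, except in
type $D$, where we compute the additional term exactly. For all parabolic
subgroups of $S_n$ we also give a presentation of the monoid and a bijection
with a set of pattern-avoiding permutations.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The $0$-Hecke monoid $\cH(W)$ of a finite Coxeter system $(W,S)$ is generated
by idempotents $e_s$, $s\in S$, subject to the braid relations. Its
representation theory goes back to \cite{No}, see also \cite{Fa}. For the
symmetric group, its best known quotient is the Catalan monoid, see
\cite{GM,De}. Mazorchuk and Steinberg introduced in \cite{MS} a family of
quotients $\DC(W)_J$, $J\subseteq S$, called {\em double Catalan monoids}.
To obtain $\DC(W)_J$ one sends $e_s$ to the binary relation on $W/W_J$ which
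is the union of the identity and the graph of $s$.

A representation of a monoid $M$ is {\em effective} if it is injective on $M$.
Fix a field $\Bbbk$ and write $\ed M$ for the minimal dimension of an effective
linear representation over $\Bbbk$; see \cite{MS2} for this invariant in
general. Put $(s)=S\setminus\{s\}$. It is proved in \cite[Section~7]{MS} that
\begin{equation}\label{known}
\ed\cH(W)=\sum_{s\in S}\big([W:W_{(s)}]-1\big),\quad
\ed\DC(S_n)_{(s_{n-1})}=2n-2,
\end{equation}
where $n\geq3$. Note that $\cH(W)=\DC(W)_\varnothing$. The same paper gives a
presentation of $\DC(S_n)_{(s_{n-1})}$ and a bijection with $4321$-avoiding
permutations. We are not aware of such results for the other members of the
family, and our aim is to supply them.

Let $J^\circ$ be the set of $s\in S$ for which $W_J$ is not conjugate to a
subgroup of $W_{(s)}$, and set
\begin{displaymath}
\mathbf{d}(W,J)=\sum_{s\in S\setminus J^\circ}\big([W:W_{(s)}]-1\big).
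\end{displaymath}
Theorem~\ref{main} says that $\ed\DC(W)_J\geq\mathbf{d}(W,J)$ for all $W$ and
$J$. It also says that in types $A_n$, $B_n$, $I_2(h)$ and $H_3$ equality holds
for every $J$, and the minimal effective module is unique. Equality holds as
well in the simply laced minuscule cases and whenever $J^\circ=\varnothing$.
Both formulae in \eqref{known} are special cases.

One would expect equality in general, but this is false.
Theorem~\ref{mainD} gives the exact answer for every $J$ in type $D_n$, and it
contains an extra term coming from a smaller group of type $D$. This term first
appears in $D_5$, and along one infinite family it is asymptotic to
$\frac13\mathbf{d}(W,J)$. Thus all infinite families of irreducible groups are
settled. For $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$ we obtain only the lower
bound and the special cases just mentioned.

In Section~\ref{s2} we describe our monoids by the Bruhat inequalities which
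they remember. Following an idea of Lascoux and Sch\"utzenberger \cite{LS}, see
also \cite{GK}, we reduce to inequalities involving bigrassmannian elements.
Section~\ref{s3} analyses these elements and expresses $\DC(W)_J$ through
actions on sets; this is the main new step. Section~\ref{s4} contains the
presentation and the pattern-avoiding normal forms for all parabolic subgroups
of $S_n$ (Theorem~\ref{present}). In Section~\ref{s5} we compute minimal
dimensions by combining Section~\ref{s3} with the socle computation of
\cite{MS} and the self-injectivity of $\Bbbk\cH(W)$.

\section{Quotients of $0$-Hecke monoids}\label{s2}

\subsection{Notation}\label{s2.1}

We refer to \cite{BB} for Coxeter groups. Let $W$ act on a Euclidean space $V$
with root system $\Phi=\Phi^+\sqcup\Phi^-$, simple roots $\alpha_s$ and
fundamental weights $\omega_s$, the latter taken up to positive scalars.
We write $\len$ for the length, $\leq$ for the Bruhat order, $w_I$ for the
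longest element of $W_I$, and $w_0=w_S$. Put
$N(x)=\Phi^+\cap x^{-1}\Phi^-$. We have $\len(ab)=\len(a)+\len(b)$ if and only
if $N(a)\cap N(b^{-1})=\varnothing$, and then
\begin{equation}\label{inv}
N(ab)=N(b)\sqcup b^{-1}N(a).
\end{equation}
We call $x$ a {\em factor} of $y$ if $y=axb$ and
$\len(y)=\len(a)+\len(x)+\len(b)$. An element is {\em bigrassmannian} if it has
exactly one left descent and exactly one right descent.

The elements of $\cH(W)$ are the products $z_w$, $w\in W$, of generators along
reduced words. Put $e_I=z_{w_I}$ and $e_0=z_{w_0}$, and define $u*v$ by
$z_uz_v=z_{u*v}$. Then $[\id,u]\cdot[\id,v]=[\id,u*v]$, see
\cite[2.2 and 6.1]{MS}. In particular, $*$ is order preserving in both
arguments.

\begin{lemma}\label{cancel}
If $\len(xu)=\len(x)+\len(u)$, then $x\leq w$ if and only if $xu\leq w*u$.
\end{lemma}

\begin{proof}
By induction we may take $u=s\in S$. The interval $[\id,w]\cdot\{\id,s\}$
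contains $xs$ if and only if $xs\leq w$ or $x\leq w$. Since $x<xs$, this is
equivalent to $x\leq w$.
\end{proof}

\subsection{Detection of elements}\label{s2.2}

Quotients of $\cH(W)$ are always considered together with their projections.
We write $Q\succeq Q'$ if the projection onto $Q'$ factors through $Q$, and
$Q=Q'$ if the converse also holds. Denote by $Q\vee Q'$ the image of $\cH(W)$
in $Q\times Q'$. We say that $Q$ {\em detects} $x\in W$ if the validity of
$x\leq w$ depends only on the image of $z_w$ in $Q$.

\begin{lemma}\label{bigr}
Let $X\subseteq W$ be closed under taking factors. If $Q$ detects all
bigrassmannian elements of $X$, then it detects all elements of $X$.
\end{lemma}

\begin{proof}
Suppose that $z_w$ and $z_{w'}$ have the same image, while $x\in X$ satisfies
$x\leq w$ and $x\not\leq w'$. Let $b$ be a shortest factor of $x$ with
$b\not\leq w'$. By Deodhar's criterion \cite[Section~2.6]{BB}, for some $s$ the
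shortest element of $bW_{(s)}$ is not below $w'$. It is a factor of $b$ and
hence equals $b$. So $b$ has exactly one right descent and, by symmetry, exactly
one left descent. As $b\leq w$, the element $b$ is not detected, a
contradiction.
\end{proof}

\subsection{Catalan and double Catalan quotients}\label{s2.3}

The stabilizer $W_\nu$ of $\nu\in V$ is generated by the reflections in the
roots orthogonal to $\nu$. We say that $\nu$ has {\em type} $K\subseteq S$ if
the dominant vector $\mu\in W\nu$ has stabilizer $W_K$. The left ideal
$\cH(W)e_K$ consists of the $z_u$ with $u$ longest in $uW_K$. The map
$z_u\mapsto u\mu$ identifies it with $W\mu$, and the action becomes
\begin{equation}\label{fold}
e_s\cdot\nu=\begin{cases}s\nu,&\text{if }(\alpha_s,\nu)>0;\\
\nu,&\text{otherwise.}\end{cases}
\end{equation}
We order $W\mu$ by transporting the Bruhat order. Following \cite[6.2]{MS}, the
{\em Catalan quotient} $\cC(W)_K$ is the quotient of $\cH(W)$ acting effectively
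on $W\mu$, and $\DC(W)_K$ is the image of the homomorphism
\begin{displaymath}
z_w\mapsto\{(x\nu,\nu):x\leq w,\ \nu\in W\mu\}
\end{displaymath}
to the monoid of binary relations on $W\mu$. The maps $W/W_K\to W/W_{(s)}$,
$s\notin K$, are surjective, $\cH(W)$-equivariant and jointly injective.
Therefore
\begin{equation}\label{join}
\cC(W)_K=\bigvee_{s\notin K}\cC(W)_{(s)}.
\end{equation}

Call $x\in W$ {\em transversal to} $\nu$ if $(\beta,\nu)\neq0$ for all
$\beta\in N(x)$, and {\em positive on} $\nu$ if $(\beta,\nu)>0$ for all
$\beta\in N(x)$. Let $X_K$ (resp.\ $X_K^+$) be the set of elements transversal
to (resp.\ positive on) some vector of type $K$. By \eqref{inv}, both sets are
closed under taking factors.

\begin{proposition}\label{describe}
Let $w,w'\in W$ and $K\subseteq S$.
\begin{enumerate}[$($a$)$]
\item The images of $z_w$ and $z_{w'}$ in $\cC(W)_K$ coincide if and only if
$[\id,w]\cap X_K^+=[\id,w']\cap X_K^+$.
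\item Their images in $\DC(W)_K$ coincide if and only if
$[\id,w]\cap X_K=[\id,w']\cap X_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be positive on $\nu=u\mu$, where $u$ is longest in $uW_K$. Roots in
$N(u^{-1})$ pair non-positively with $\nu$, so $\len(xu)=\len(x)+\len(u)$.
By Lemma~\ref{cancel}, the product $z_wz_u$ decides whether $x\leq w$.
Thus $\cC(W)_K$ detects $x$.

For the converse in (a), observe that if $x$ is positive on $\nu$ and
$(\alpha_s,x\nu)>0$, then $-x^{-1}\alpha_s\notin N(x)$. Hence $sx>x$ and $sx$ is
positive on $\nu$. Now apply a reduced word for $w$ to $\nu$ using \eqref{fold},
and delete the letters which do not move the current vector. What remains is a
reduced word for some $x\leq w$ which is positive on $\nu$, and
$z_x\cdot\nu=z_w\cdot\nu$. If the two intersections agree, then $x\leq w'$, so
$z_w\cdot\nu\leq z_{w'}\cdot\nu$. Equality follows by symmetry.

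For (b) we use a standard fact, cf.\ \cite{Dy}. Let $\Phi_\nu$ be the root
system of $W_\nu$. Transversality of $x$ to $\nu$ means that
$x^{-1}\Phi^+\cap\Phi_\nu=\Phi^+\cap\Phi_\nu$. As $W_\nu$ permutes the positive
systems of $\Phi_\nu$ simply transitively, each coset $yW_\nu$ contains exactly
one transversal element $x$. Any other element of the coset is lowered by right
multiplication with some reflection in $W_\nu$, so $x$ is the Bruhat minimum of
the coset. Hence the relation attached to $z_w$ contains $(y\nu,\nu)$ if and
only if $x\leq w$. This proves (b).
\end{proof}

Call $J\subseteq S$ {\em tame} if every bigrassmannian element of $X_J$ is
positive on some vector whose type contains $J^\circ$. Note that the type of
$\nu$ contains $J^\circ$ whenever $W_\nu$ contains a conjugate of $W_J$.

\begin{proposition}\label{compare}
We always have $\DC(W)_J\succeq\cC(W)_{J^\circ}$. If $J$ is tame, then
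$\DC(W)_J=\cC(W)_{J^\circ}$.
\end{proposition}

\begin{proof}
Let $s\notin J^\circ$ and let $x$ be positive on a vector $\nu$ of type $(s)$.
There is a vector $\nu'$ of type $J$ with $W_{\nu'}\subseteq W_\nu$, and $x$ is
transversal to $\nu'$. So $X^+_{(s)}\subseteq X_J$, and the first claim follows
from Proposition~\ref{describe} and \eqref{join}. If $J$ is tame, the same two
statements show that $\cC(W)_{J^\circ}$ detects the bigrassmannian elements of
$X_J$. By Lemma~\ref{bigr} it detects all of $X_J$.
\end{proof}

\subsection{Restriction to parabolic subgroups}\label{s2.4}

For $I\subseteq S$ there is a retraction $\pi_I\colon\cH(W)\to\cH(W_I)$ which
sends $e_s$ to the identity for $s\notin I$. We use it to regard quotients of
$\cH(W_I)$ as quotients of $\cH(W)$. Let $V_I$ be the span of the $\alpha_s$,
$s\in I$.

\begin{lemma}\label{restrict}
Suppose that $\nu$ has type $K$ and that its orthogonal projection $\bar\nu$ to
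$V_I$ has type $L\subseteq I$ with respect to $W_I$. Then
$\cC(W)_K\succeq\cC(W_I)_L$ and $\DC(W)_K\succeq\DC(W_I)_L$.
\end{lemma}

\begin{proof}
If $x,u\in W_I$ and $x$ is positive on (or transversal to) $u\bar\nu$, then the
same is true for $u\nu$. If $\pi_I(z_w)=z_{\bar w}$, then
$[\id,\bar w]=[\id,w]\cap W_I$ by the subword property. Now apply
Proposition~\ref{describe} to $W$ and to $W_I$.
\end{proof}

\section{Structure of double Catalan monoids}\label{s3}

\subsection{Inversions of bigrassmannian elements}\label{s3.1}

Let $x$ be bigrassmannian with right descent $s$ and left descent $t$. Put
$\xi=\omega_s$ and $\eta=-x^{-1}\omega_t$. Then
\begin{equation}\label{two}
N(x)=\{\beta\in\Phi:(\beta,\xi)>0\text{ and }(\beta,\eta)>0\}.
\end{equation}
Indeed, the two inequalities force $\beta\in\Phi^+$ and $x\beta\in\Phi^-$.
Conversely, $N(x)$ contains no root of $W_{(s)}$, and $N(x^{-1})=-xN(x)$
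contains no root of $W_{(t)}$.

In the classical types we take $V=\mathbb{R}^n$ with basis
$\eps_1,\dots,\eps_n$ and simple roots $\alpha_i=\eps_i-\eps_{i+1}$ for $i<n$.
We add $\alpha_n=\eps_n$ in type $B_n$ and $\alpha_n=\eps_{n-1}+\eps_n$ in type
$D_n$, where any $n\geq2$ is allowed. Fundamental weights are chosen with
coordinates in $\{0,\pm1\}$, and in $\{0,1\}$ for $S_n$. For a partition
$\lambda$, let $\Lambda(\lambda)$ be the set of all sums of subfamilies of its
parts, including $0$ and $|\lambda|$. To compute $J^\circ$ we use that
$s\notin J^\circ$ if and only if $W_J$ fixes a vector in $W\omega_s$.

\subsection{Type $A$}\label{s3.2}

Let $W=S_n$ and let $\lambda$ list the sizes of the orbits of $W_J$ on
$\{1,\dots,n\}$. Then $s_k\notin J^\circ$ if and only if
$k\in\Lambda(\lambda)$.

\begin{lemma}\label{typeA}
In type $A$ every $J$ is tame.
\end{lemma}

\begin{proof}
By \eqref{two}, for bigrassmannian $x$ there are disjoint sets $\mathsf A$ and
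$\mathsf B$ with $N(x)=\{\eps_a-\eps_b:a\in\mathsf A,\ b\in\mathsf B\}$. If $x$
is transversal to $\nu$, then $\nu_a\neq\nu_b$ for all such $a$ and $b$. Put
$\nu'_i=1$ if $\nu_i\in\{\nu_a:a\in\mathsf A\}$, and $\nu'_i=0$ otherwise. Then
$x$ is positive on $\nu'$ and $W_\nu\subseteq W_{\nu'}$.
\end{proof}

\subsection{Types $B$ and $D$}\label{s3.3}

The {\em blocks} of $\nu\in\mathbb{R}^n$ are the non-empty sets
$\{i:|\nu_i|=r\}$ with $r>0$. The {\em shape} of $\nu$ is the pair
$(m,\lambda)$, where $m$ is the number of zero coordinates and $\lambda$ lists
the sizes of the blocks. In type $D$, if there is exactly one zero coordinate,
we first replace it by a small non-zero number. This does not change $W_\nu$,
and so in type $D$ we always have $m\neq1$. The shape of $J$ is the shape of a
vector of type $J$. Thus $W_J$ is the product of a group of type $B_m$ or $D_m$
with the symmetric groups $S_{\lambda_i}$.

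The vectors fixed by $W_\nu$ are those which vanish at the zeros of $\nu$ and
are proportional to $\nu$ on each block. This gives the following description
of $J^\circ$.
\begin{itemize}
\item In type $B_n$, and in type $D_n$ for $k\leq n-2$, we have
$s_k\notin J^\circ$ if and only if $k\in\Lambda(\lambda)$.
\item In type $D_n$, the number $c(J)$ of elements of $\{s_{n-1},s_n\}$ outside
$J^\circ$ is $0$ if $m\geq2$. If $m=0$, it is $2$ when $\lambda$ has an odd
part and $1$ otherwise.
\end{itemize}

\begin{lemma}\label{typeBD}
Let $W$ have type $B_n$ or $D_n$. Let $x$ be bigrassmannian and transversal to a
vector $\nu$ of shape $(m,\lambda)$. Then at least one of the following holds.
\begin{enumerate}[$($a$)$]
\item The element $x$ is positive on a vector whose stabilizer contains a
conjugate of $W_\nu$.
\item The type is $D_n$, we have $2\leq m<n$ and $x\in W_I$ for
$I=\{s_m,\dots,s_n\}$, and $x$ is transversal to a vector in
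$V_I=\mathbb{R}^{n-m+1}$ of shape $(0,\lambda\cup(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Change the signs of some basis vectors so that every pair $(\xi_i,\eta_i)$ is
one of $(1,1)$, $(1,0)$, $(0,1)$, $(1,-1)$, $(0,0)$. Denote the corresponding
sets of indices by $\mathsf A$, $\mathsf B$, $\mathsf C$, $\mathsf O$,
$\mathsf Z$. By \eqref{two}, the set $N(x)$ consists of the roots
\begin{equation}\label{list}
\eps_a+\eps_i,\qquad \eps_a\pm\eps_z,\qquad \eps_b+\eps_c,
\end{equation}
together with the $\eps_a$ in type $B$. Here $a\in\mathsf A$, $b\in\mathsf B$,
$c\in\mathsf C$, $z\in\mathsf Z$ and
$i\in(\mathsf A\cup\mathsf B\cup\mathsf C)\setminus\{a\}$.

Suppose first that $\mathsf Z\neq\varnothing$ and $\nu_a=0$ for some
$a\in\mathsf A$. By transversality the type is $D$, we have $2\leq m<n$, and the
other $m-1$ zeros of $\nu$ lie in $\mathsf O$. The roots \eqref{list} span the
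coordinate subspace indexed by the complement of $\mathsf O$. On the other hand,
the span of $N(x)$ is spanned by the simple roots of the letters occurring in
$x$. A coordinate subspace can be spanned by simple roots only if its indices
form a final segment. Hence $\mathsf O$ is an initial segment of size at least
$m-1$, and $x\in W_I$. Permuting the coordinates of $\nu$ inside $\mathsf O$
does not affect transversality, so we may assume $\nu_1=\dots=\nu_{m-1}=0$. The
projection of $\nu$ to $V_I$ then has exactly one zero, and (b) holds.

In all other cases let $U$ be the set of non-zero numbers among the $|\nu_a|$,
$a\in\mathsf A$. For large $R$ put
\begin{displaymath}
\nu'_i=\begin{cases}|\nu_i|+R,&\text{if }|\nu_i|\in U;\\
|\nu_i|,&\text{otherwise.}\end{cases}
\end{displaymath}
Transversality gives $|\nu_z|\notin U$ for $z\in\mathsf Z$, so the roots
$\eps_a-\eps_z$ are positive on $\nu'$. Each remaining root of $N(x)$ is a sum
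of basis vectors at which $\nu$ does not vanish simultaneously. Thus $x$ is
positive on $\nu'$. The vectors $\nu$ and $\nu'$ have the same zeros and the
same blocks. Hence the sign change $g$ at the negative coordinates of $\nu$
conjugates $W_\nu$ to $W_{\nu'}$. This proves (a) in type $B$, and in type $D$
if $g$ changes an even number of signs.

Assume that the type is $D$ and that this number is odd. If $\nu$ has a zero
coordinate or a block of odd size, we correct $g$ by negating that coordinate or
block. If $\mathsf O\cup\mathsf Z\neq\varnothing$, we negate one coordinate of
$\nu'$ indexed by this set, which preserves positivity. Otherwise all blocks are
even, so $\nu$ takes both signs on some block $Y$. No root $\eps_i+\eps_j$ with
$\nu_i=-\nu_j$ occurs in \eqref{list}, and therefore $Y\subseteq\mathsf B$ or
$Y\subseteq\mathsf C$. Let $\nu''$ be obtained from $\nu'$ by replacing the
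coordinates in $Y$ by zero. All other coordinates are positive, so $x$ is
positive on $\nu''$. The product of $g$ with one sign change in $Y$ belongs to
$W$ and conjugates $W_\nu$ into $W_{\nu''}$. This gives (a).
\end{proof}

In particular, $J$ is tame in type $B$, and in type $D$ when $m=0$. For $J$ of
shape $(m,\lambda)$ in type $D_n$ with $m\geq2$, set
\begin{displaymath}
\Gamma(J)=\{\sigma\in\Lambda(\lambda):\ \sigma<n-m\text{ and }
\sigma+1,\dots,\sigma+m\notin\Lambda(\lambda)\}.
\end{displaymath}
For $m=0$ set $\Gamma(J)=\varnothing$.

\begin{theorem}\label{structD}
Let $W$ have type $D_n$ and let $J$ have shape $(m,\lambda)$. If
$\Gamma(J)=\varnothing$, then $\DC(W)_J=\cC(W)_{J^\circ}$. Otherwise, with
$I=\{s_m,\dots,s_n\}$, we have
\begin{displaymath}
\DC(W)_J=\cC(W)_{J^\circ}\vee
\bigvee_{\sigma\in\Gamma(J)}\cC(W_I)_{I\setminus\{s_{m+\sigma}\}}.
\end{displaymath}
\end{theorem}

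\begin{proof}
The case $m=0$ follows from Proposition~\ref{compare}, and the case $m=n$ is
trivial. Assume $2\leq m<n$, and put $r=n-m$ and $\Lambda=\Lambda(\lambda)$.
Let $L\subseteq I$ have shape $(0,\lambda\cup(1))$. Since there is an odd part,
the shape determines $W_L$ up to conjugacy in $W_I$, and so it determines
$\DC(W_I)_L$. We claim that
\begin{equation}\label{step}
\DC(W)_J=\cC(W)_{J^\circ}\vee\DC(W_I)_L.
\end{equation}
The relation $\succeq$ follows from Proposition~\ref{compare} and from
Lemma~\ref{restrict}, applied to a vector of type $J$ with zeros in positions
$1,\dots,m$. By Lemma~\ref{typeBD}, the right hand side detects all
bigrassmannian elements of $X_J$. So Lemma~\ref{bigr} gives equality.

For $1\leq j\leq r$ let $Q_j$ be the quotient of $\cH(W_I)$ acting effectively
on the orbit of $\mu_j=\eps_m+\dots+\eps_{m+j-1}$. The type of $\mu_j$ is
$I\setminus\{s_{m+j-1}\}$ if $j<r$, and $I\setminus\{s_{n-1},s_n\}$ if $j=r$.
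The set $L$ is tame, $c(L)=2$ and $r\in\Lambda$. By \eqref{join}, the quotient
$\DC(W_I)_L$ is therefore the join of the $Q_j$ with $1\leq j\leq r$ and
$j\in\Lambda\cup(\Lambda+1)$.

If $k\in\Lambda$ and $j\leq k\leq j+m-1$, then $\mu_j$ is the projection of a
vector in $W\omega_{s_k}$. In this case $\cC(W)_{J^\circ}\succeq Q_j$ by
Lemma~\ref{restrict}, and $Q_j$ can be omitted from \eqref{step}. The indices
which remain are the $j=\sigma+1$ with $\sigma\in\Gamma(J)$. They satisfy
$j<r$, and the theorem follows.
\end{proof}

\subsection{Further tame cases}\label{s3.4}

\begin{theorem}\label{struct}
The set $J$ is tame, and hence $\DC(W)_J=\cC(W)_{J^\circ}$, in each of the
following cases:
\begin{enumerate}[$($a$)$]
\item $J^\circ=\varnothing$;
\item $W$ is a simply laced Weyl group and $W_J$ is the stabilizer of a
minuscule weight;
\item each irreducible component of $W$ has type $A_n$, $B_n$, $I_2(h)$ or
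$H_3$, and $J$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
Every element is positive on a regular dominant vector, which proves (a). From
now on let $x$ be bigrassmannian and transversal to a vector $\nu$ of type $J$.

In case (b), normalize so that $(\beta,\beta)=2$ and
$(\beta,\nu)\in\{0,\pm1\}$ for all roots. Split $N(x)=N_+\sqcup N_-$ by the sign
of $(\beta,\nu)$, and let $\beta\in N_+$ and $\gamma\in N_-$. If
$(\beta,\gamma)=1$, the root $\beta-\gamma$ pairs to $2$ with $\nu$. If
$(\beta,\gamma)=-1$, the root $\beta+\gamma\in N(x)$ is orthogonal to $\nu$.
Both are impossible, so $N_+\perp N_-$. A reduced word for $x$ orders $N(x)$,
starting with a simple root, and adjacent orthogonal roots can be exchanged by
commuting two letters. Hence each non-empty part contains a simple root. As $x$
has only one right descent, it is positive on $\nu$ or on $-\nu$.

A bigrassmannian element lies in one irreducible component, so in (c) we may
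assume that $W$ is irreducible and $\varnothing\neq J\neq S$. Types $A$ and $B$
are covered by Lemmas~\ref{typeA} and~\ref{typeBD}.

Let $W$ have type $I_2(h)$, with $S=\{s,t\}$ and $J=\{s\}$. The element $w_0s$
is positive on $\omega_t$, so all its factors lie in $X_J^+$. These include all
elements of length at most $h-2$. The remaining candidate $x=w_0t$ has
$N(x)=\Phi^+\setminus\{\alpha_t\}$. It is positive on $\omega_s$, and
transversality forces $W_\nu=\langle t\rangle=W_{\omega_s}$.

Let $W$ have type $H_3$, with generators $1,2,3$, where $m_{12}=5$ and
$m_{23}=3$. If $|J|=1$, then $J^\circ=\varnothing$. For $J=\{1,2\}$, the graph
of the action \eqref{fold} on the twelve vectors of $W\nu$ consists, apart from
loops, of a path labelled $3,2,1,2$, followed by a square with labels $1$ and
$3$, followed by a path labelled $2,1,2,3$. Since $x$ is shortest in $xW_\nu$,
it traces a shortest path in the underlying undirected graph. Such a path
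follows all arrows or opposes all arrows, unless it joins the two side vertices
of the square. The latter gives $x=13$, which is not bigrassmannian. So $x$ is
positive on $\nu$ or on $-\nu$.

For the two remaining sets $J$ put $y=w_0x$. This element has two left and two
right descents, and $N(y)=\Phi^+\setminus N(x)$ contains all positive roots of
$W_\nu$. Suppose that $y=aw_Jb$ with lengths adding up, and let $\mu$ be
dominant of type $J$. For $\beta\in N(x)$, both $b\beta$ and $w_Jb\beta$ are
positive by \eqref{inv}, so $x$ is positive on $b^{-1}\mu$. It therefore
suffices to get a contradiction when $w_J$ is not a factor of $y$.

If $J=\{1,3\}$, then $y$ begins with $12121$ or $323$, and any further letter
creates the factor $13$. So $N(y)$ is a positive system of type $I_2(5)$ or
$A_2$. It has no orthogonal pair, a contradiction.

If $J=\{2,3\}$, put $u=12121=21212$. Then $y$ begins with $u$ or with $13$.
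Appending letters one at a time and avoiding the factor $232$ leaves
\begin{displaymath}
u,\ u3;\qquad 13,\ 132,\ 1321,\ 13212,\ 132123,\ 3u,\ 3u3.
\end{displaymath}
All of these are factors of $3u3$. Five roots of $N(3u3)$ lie in a plane of
type $I_2(5)$, and the other two, $\alpha_3$ and $3u(\alpha_3)$, form an angle
of $2\pi/5$. A positive system of type $A_2$ has at most one root in that plane
and cannot contain both of the others. This is again a contradiction.
\end{proof}

\section{Combinatorics and presentations in type $A$}\label{s4}

\subsection{Gaps and configurations}\label{s4.1}

Let $\Lambda\subseteq\{0,\dots,n\}$ contain $0$ and $n$. Denote by
$\cC_\Lambda$ the quotient of $\cH(S_n)$ acting effectively on the subsets of
$\{1,\dots,n\}$ whose size lies in $\Lambda$. Here $e_i=e_{s_i}$ replaces $i$ by
$i+1$ in a subset which contains $i$ but not $i+1$, and fixes the other subsets.
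By \eqref{join} these are all the Catalan quotients of $\cH(S_n)$. By
Subsection~\ref{s3.2} and Proposition~\ref{compare}, we have
$\DC(S_n)_J=\cC_{\Lambda(\lambda)}$.

A {\em gap} of $\Lambda$ is a pair $(p,q)$ such that $p$ and $n-q$ are
consecutive elements of $\Lambda$ and $p+q+2\leq n$. A
{\em $(p,q)$-configuration} in a permutation is a subsequence
$c_1\dots c_p\,x\,y\,d_1\dots d_q$ of its one-line notation with
$c_i>x>y>d_j$ for all $i$ and $j$. Call a permutation {\em $\Lambda$-avoiding}
if it has no $(p,q)$-configuration for any gap $(p,q)$. In $S_{p+q+2}$ consider
\begin{displaymath}
u_{p,q}=(q+3)\dots(q+p+2)\ (q+2)\,(q+1)\ 1\dots q,\qquad
v_{p,q}=u_{p,q}s_{p+1}.
\end{displaymath}
The {\em shift} $w^{[h]}$ of $w$ is obtained by replacing each letter $s_i$ by
$s_{i+h}$.

\begin{theorem}\label{present}
\begin{enumerate}[$($a$)$]
\item Every fibre of the map $S_n\to\cC_\Lambda$ induced by $w\mapsto z_w$
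contains exactly one $\Lambda$-avoiding permutation. It is the Bruhat minimum of
the fibre.
\item The monoid $\cC_\Lambda$ is the quotient of $\cH(S_n)$ by the relations
\begin{equation}\label{rel}
z_{u_{p,q}^{[h]}}=z_{v_{p,q}^{[h]}},
\end{equation}
where $(p,q)$ is a gap of $\Lambda$ and $0\leq h\leq n-p-q-2$.
\end{enumerate}
\end{theorem}

For $\lambda=(n-1,1)$ and $n\geq4$ the only gap is $(1,1)$. We then recover the
$4321$-avoiding permutations and the presentation from
\cite[Sections~4 and~5]{MS}. For $\lambda=(n-2,2)$ and $n\geq6$, the normal
forms are the permutations which avoid $564312$, $564321$, $654312$ and
$654321$, do not begin with $n,n-1$, and do not end with $2,1$. We need four
lemmas for the proof.

\subsection{Reduction to normal form}\label{s4.2}

\begin{lemma}\label{holds}
The relations \eqref{rel} hold in $\cC_\Lambda$.
\end{lemma}

\begin{proof}
Put $g=p+q+2$ and $s=s_{p+1}$. A subset of size at most $p$ or at least $n-q$
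cannot meet $\{h+1,\dots,h+g\}$ in exactly $p+1$ elements. So it suffices to
show that, for every $y\in S_g$, the elements $u_{p,q}*y$ and $v_{p,q}*y$ lie in
the same left coset of $\langle s\rangle$. Let $L$ consist of the generators of
$S_g$ other than $s_p$, $s_{p+1}$ and $s_{p+2}$. Then $u_{p,q}=w_0w_L$ and
$v_{p,q}=w_0w_Ls$ in $S_g$. For a generator $t$, the product $(w_0c)*t$ equals
$w_0ct$ if $ct<c$, and $w_0c$ otherwise. Since $s$ commutes with $W_L$ and
$s\notin L$, induction on $\len(y)$ shows that $(u_{p,q}*y,v_{p,q}*y)$ has the
form $(w_0c,w_0cs)$ or $(w_0c,w_0c)$ with $c\in W_L$.
\end{proof}

The next lemma is a variant of Tenner's theorem on vexillary patterns
\cite[Theorem~3.8]{Te}, which plays the same role in \cite{MS}. A configuration
need not be vexillary, so we argue directly.

\begin{lemma}\label{factor}
A permutation with a $(p,q)$-configuration has a shift of $u_{p,q}$ as a factor.
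\end{lemma}

\begin{proof}
Let $w$ be a shortest factor which has such a configuration. Divide any
configuration in $w$ into its non-empty groups $G_1,\dots,G_r$, of sizes taken
in order from $p,1,1,q$. Removing a descent of $w$ by an adjacent transposition
must destroy the configuration. So every descent consists of the last entry of
some $G_i$ and the first entry of $G_{i+1}$. Conversely, there is a descent
between these two entries, so they are adjacent. Thus $w$ has exactly $r$
increasing runs, the $i$-th containing $G_i$.

An unused entry between two entries of $G_i$ could replace the last entry of
$G_i$ (the first one, if $i=r$). The new configuration would violate the
description of descents just given. Hence the configuration occupies consecutive
positions and has pattern $u_{p,q}$. The same argument for $w^{-1}$ shows that
its values are consecutive. The entries before it increase and are smaller than
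its first entry, hence smaller than all its entries. The dual statement holds
for the entries after it. So $w$ is a shift of $u_{p,q}$.
\end{proof}

\subsection{Uniqueness of the normal form}\label{s4.3}

For $0\leq i,j\leq n$ put
\begin{displaymath}
a_w(i,j)=|\{l\leq j:w(l)>i\}|,\qquad b_w(i,j)=|\{l>j:w(l)\leq i\}|.
\end{displaymath}
Then $a_w(i,j)-b_w(i,j)=j-i$ and $a_w(i,j)+b_w(i,j)\leq n$.

\begin{lemma}\label{rank}
Let $a,b$ be integers with $a-b=j-i$ and $[a,n-b]\cap\Lambda\neq\varnothing$.
Then the validity of $a_w(i,j)\geq a$ depends only on the image of $z_w$ in
$\cC_\Lambda$.
\end{lemma}

\begin{proof}
We may assume $1\leq a\leq j$ and $1\leq b\leq n-j$, since otherwise the
inequality holds always or never. Let $x$ add $b$ to the elements of
$[j-a+1,j]$, subtract $a$ from those of $[j+1,j+b]$, and fix the rest. Its only
right descent is $s_j$, and $x([1,j])=[1,j-a]\cup[i+1,i+a]$. By the tableau
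criterion \cite[Theorem~2.6.3]{BB}, we have $x\leq w$ if and only if
$a_w(i,j)\geq a$. For $k\in[a,n-b]\cap\Lambda$, choose a $k$-element set which
contains $[j-a+1,j]$ and misses $[j+1,j+b]$. Then $x$ is positive on its
characteristic vector, and Proposition~\ref{describe} applies.
\end{proof}

\begin{lemma}\label{unique}
If $z_w$ and $z_{w'}$ have the same image in $\cC_\Lambda$ and $w$ is
lexicographically greater than $w'$, then $w$ is not $\Lambda$-avoiding.
\end{lemma}

\begin{proof}
Let $j$ be the first position at which $w$ and $w'$ differ. Put $y=w'(j)<w(j)$
and $h=w^{-1}(y)>j$. For $y\leq i<w(j)$ we have $a_w(i,j)=a_{w'}(i,j)+1$. By
Lemma~\ref{rank}, the non-empty interval $[a_w(i,j),n-b_w(i,j)]$ misses
$\Lambda$. The intervals for consecutive $i$ share an endpoint, so all of them
lie strictly between $p$ and $n-q$ for a single gap $(p,q)$. Taking $i=w(j)-1$,
we see that at least $p$ greater entries precede $w(j)$. Taking $i=y$, we get
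$y\geq b_w(y,j)>q$.

Let $a$ be the number of greater entries preceding $y$ in $w$, and $b$ the
number of smaller entries following it. If $b\geq q$, we have found a
$(p,q)$-configuration. Suppose that $b<q$. Then $a\leq n-y<n-q<n-b$, so
$[a+1,n-b-1]$ meets $\Lambda$. For $w$ we have
\begin{gather*}
a_w(y-1,h)\geq a+1,\qquad a_w(y,h-1)\geq a,\\
a_w(y,h)<a+1,\qquad a_w(y-1,h-1)<a+1.
\end{gather*}
Apply Lemma~\ref{rank} with the pairs $(a+1,b)$, $(a,b+1)$ and, twice,
$(a+1,b+1)$. It shows that the same four inequalities hold for $w'$. Hence
\begin{displaymath}
a_{w'}(y-1,h)+a_{w'}(y,h-1)-a_{w'}(y,h)-a_{w'}(y-1,h-1)\geq1.
\end{displaymath}
The left hand side is $1$ if $w'(h)=y$ and $0$ otherwise. This contradicts
$w'(j)=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{present}]
If $w$ is not $\Lambda$-avoiding, then Lemma~\ref{factor} allows us to apply one
of the relations \eqref{rel} to a reduced word for $w$. The result is $z_{w'}$
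with $w'\leq w$ and $\len(w')<\len(w)$. So the relations transform any $z_w$
into some $z_{w''}$, where $w''\leq w$ is $\Lambda$-avoiding. By
Lemma~\ref{holds}, the permutation $w''$ lies in the fibre of $w$. By
Lemma~\ref{unique}, it is the only $\Lambda$-avoiding permutation there. Both
claims follow.
\end{proof}

\section{Minimal dimensions of effective representations}\label{s5}

\subsection{A summand of every effective module}\label{s5.1}

For $s\in S$ put $P_s=\Bbbk\cH(W)(e_{(s)}-e_0)$. Since
$\Bbbk\cH(W)e_{(s)}=P_s\oplus\Bbbk e_0$, this is a projective module of dimension
$[W:W_{(s)}]-1$, and the quotient acting effectively on it is $\cC(W)_{(s)}$.
We use the following result from \cite[7.1]{MS}.

\begin{theorem}[Mazorchuk--Steinberg]\label{socle}
The socle of $P_s$ is the line spanned by $z_{w_0s}-e_0$. For different $s$
these socles are not isomorphic.
\end{theorem}

The embedding in the next lemma is obtained as in \cite{MS}, where the argument
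is traced to Bergman. The splitting will be essential in type $D$.

\begin{lemma}\label{split}
Let $T\subseteq S$ and let $M$ be a $\Bbbk\cH(W)$-module with
$(z_{w_0s}-e_0)M\neq0$ for all $s\in T$. Then $\bigoplus_{s\in T}P_s$ is
isomorphic to a direct summand of $M$.
\end{lemma}

\begin{proof}
Choose $v_s\in M$ with $(z_{w_0s}-e_0)v_s\neq0$ and consider the homomorphism
$\bigoplus_{s\in T}P_s\to M$ given by $(a_s)\mapsto\sum a_sv_s$. By
Theorem~\ref{socle}, the only simple submodules of the source are the socles of
the $P_s$. None of them is killed, so the map is injective.

The algebra $\Bbbk\cH(W)$ is Frobenius, see \cite{Fa}. Indeed, by
Lemma~\ref{cancel} we have $z_uz_v=e_0$ if and only if $w_0v^{-1}\leq u$, so the
coefficient of $e_0$ in a product defines a non-degenerate bilinear form.
Projective modules are therefore injective, and our embedding splits.
\end{proof}

\begin{lemma}\label{top}
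The elements $z_{w_0s}$ and $e_0$ have the same image in $\cC(W)_K$ if and only
if $s\in K$.
\end{lemma}

\begin{proof}
The smallest element of $\cH(W)e_K$ is $e_K$ and the largest is $e_0$. So
$z_{w_0s}$ maps the whole ideal to $e_0$ if and only if $z_{w_0s}e_K=e_0$, that
is, if and only if $s\in K$.
\end{proof}

Put $P(J)=\bigoplus_{s\notin J^\circ}P_s$. This module has dimension
$\mathbf{d}(W,J)$.

\begin{theorem}\label{main}
Let $(W,S)$ be a finite Coxeter system, $J\subseteq S$ and $\Bbbk$ a field.
\begin{enumerate}[$($a$)$]
\item The module $P(J)$ is a $\DC(W)_J$-module and is a direct summand of every
effective $\DC(W)_J$-module.
\item We have $\ed\DC(W)_J\geq\mathbf{d}(W,J)$, with equality if and only if
$\DC(W)_J=\cC(W)_{J^\circ}$. In the case of equality, $P(J)$ is the unique
effective module of minimal dimension.
\item Equality holds in all cases of Theorem~\ref{struct}. In particular, it
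holds for every $J$ in types $A_n$, $B_n$, $I_2(h)$ and $H_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{join}, the quotient acting effectively on $P(J)$ is
$\cC(W)_{J^\circ}$. It is a quotient of $\DC(W)_J$ by
Proposition~\ref{compare}. Lemma~\ref{top} now shows that $z_{w_0s}$ and $e_0$
remain distinct in $\DC(W)_J$ for $s\notin J^\circ$. So Lemma~\ref{split} gives
(a). Claim (b) follows from (a), and (c) follows from (b).
\end{proof}

\begin{corollary}\label{explicit}
With $\lambda$ as in Subsections~\ref{s3.2} and~\ref{s3.3}, the number
$\ed\DC(W)_J$ for $W=S_n$ and for $W$ of type $B_n$ equals, respectively,
\begin{displaymath}
\sum_{k\in\Lambda(\lambda)}\left(\binom nk-1\right)
\quad\text{and}\quad
\sum_{k\in\Lambda(\lambda)}\left(2^k\binom nk-1\right).
\end{displaymath}
\end{corollary}

For $S_k\times S_{n-k}\subset S_n$ we get $2\binom nk-2$ if $n\neq2k$, and
$\binom nk-1$ if $n=2k$. The minuscule cases in types $E_6$ and $E_7$ give $52$
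and $55$.

\subsection{Type $D$}\label{s5.2}

\begin{theorem}\label{mainD}
Let $W$ have type $D_n$ and let $J$ have shape $(m,\lambda)$. Over any field,
\begin{displaymath}
\ed\DC(W)_J=\mathbf{d}(W,J)+\sum_{\sigma\in\Gamma(J)}
\left(2^{\sigma+1}\binom{n-m+1}{\sigma+1}-1\right),
\end{displaymath}
where
\begin{displaymath}
\mathbf{d}(W,J)=c(J)(2^{n-1}-1)+
\sum_{k\in\Lambda(\lambda),\ k\leq n-2}\left(2^k\binom nk-1\right).
\end{displaymath}
\end{theorem}

\begin{proof}
The second formula follows from the description of $J^\circ$ in
Subsection~\ref{s3.3}. By Theorems~\ref{structD} and~\ref{main} we may assume
that $\Gamma(J)\neq\varnothing$, so $m\geq2$. Put $I=\{s_m,\dots,s_n\}$ and
$T=\{s_{m+\sigma}:\sigma\in\Gamma(J)\}$. Let $P'$ be the direct sum of the
modules $P_t$, $t\in T$, formed for the group $W_I$ of type $D_{n-m+1}$. Its
dimension is the sum over $\Gamma(J)$ in the statement. Let $\cH(W)$ act on $P'$
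through $\pi_I$. By Theorem~\ref{structD}, the sum $P(J)\oplus P'$ is an
effective $\DC(W)_J$-module. This gives the upper bound.

Now let $M$ be any effective module, and write $M=P(J)\oplus M'$ using
Theorem~\ref{main}. Fix $t=s_{m+\sigma}\in T$. The elements $z_{w_It}$ and $e_I$
are distinct in $\DC(W)_J$, by Theorem~\ref{structD} and by Lemma~\ref{top} for
$W_I$. We claim that they act in the same way on $P(J)$.

It is enough to check this on the sets $W\omega_{s_k}$ with
$0\neq k\in\Lambda(\lambda)$. A vector in such a set has $k$ non-zero
coordinates. Its projection to $V_I$ has $j$ of them, where
$k-m+1\leq j\leq k\leq n-m$. By \eqref{fold}, its $W_I$-orbit is isomorphic, as
an $\cH(W_I)$-set, to the orbit of the dominant vector
$\eps_m+\dots+\eps_{m+j-1}\in V_I$. This vector is fixed by $t$ unless
$j=\sigma+1$. But $j=\sigma+1$ would give $\sigma+1\leq k\leq\sigma+m$,
contrary to $\sigma\in\Gamma(J)$. The claim now follows from Lemma~\ref{top}
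for $W_I$.

Consequently $(z_{w_It}-e_I)M'\neq0$ for every $t\in T$. Lemma~\ref{split},
applied to the restriction of $M'$ to $\cH(W_I)$, gives $\dim M'\geq\dim P'$.
\end{proof}

The set $\Gamma(J)$ can be non-empty only if $n\geq5$. For $D_5$ and $J=(s_3)$
the shape is $(2,(3))$ and $\Gamma(J)=\{0\}$. Here $\mathbf{d}(W,J)=79$, while
the minimal dimension is $86$. For the shapes $(2,(3,\dots,3))$, the two terms
in the first formula of Theorem~\ref{mainD} are asymptotic to $3^{n-1}$ and
$3^{n-2}$, respectively.

\subsection{The remaining groups}\label{s5.3}

We do not know whether the bound of Theorem~\ref{main} is attained for every $J$
in types $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$. The answer does not depend on the
field. By Lemma~\ref{bigr} and Proposition~\ref{describe}, the bound is attained
exactly when $\cC(W)_{J^\circ}$ detects all bigrassmannian elements of $X_J$.
This is a finite check, which we have not carried out.

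\begin{thebibliography}{MS2}

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti; Combinatorics of Coxeter groups.
Graduate Texts in Mathematics {\bf 231}, Springer, New York, 2005.

\bibitem[De]{De} T.~Denton; Algebraic and affine pattern avoidance.
arXiv:1303.3767.

\bibitem[Dy]{Dy} M.~Dyer; Reflection subgroups of Coxeter systems.
J. Algebra {\bf 135} (1990), 57--73.

\bibitem[Fa]{Fa} M.~Fayers; $0$-Hecke algebras of finite Coxeter groups.
J. Pure Appl. Algebra {\bf 199} (2005), 27--41.

\bibitem[GM]{GM} O.~Ganyushkin, V.~Mazorchuk; On Kiselman quotients of
$0$-Hecke monoids. arXiv:1006.0316.

\bibitem[GK]{GK} M.~Geck, S.~Kim; Bases for the Bruhat--Chevalley order on all
finite Coxeter groups. J. Algebra {\bf 197} (1997), 278--310.

\bibitem[LS]{LS} A.~Lascoux, M.-P.~Sch\"utzenberger; Treillis et bases des
groupes de Coxeter. Electron. J. Combin. {\bf 3} (1996), no.~2, R27.

\bibitem[MS]{MS} V.~Mazorchuk, B.~Steinberg; Double Catalan monoids.
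J. Algebraic Combin. {\bf 36} (2012), 333--354. arXiv:1105.5313.

\bibitem[MS2]{MS2} V.~Mazorchuk, B.~Steinberg; Effective dimension of finite
semigroups. J. Pure Appl. Algebra {\bf 216} (2012), 2737--2753.

\bibitem[No]{No} P.~Norton; $0$-Hecke algebras. J. Austral. Math. Soc. Ser. A
{\bf 27} (1979), 337--357.

\bibitem[Te]{Te} B.~Tenner; Reduced decompositions and permutation patterns.
J. Algebraic Combin. {\bf 24} (2006), 263--284. arXiv:math/0506242.

\end{thebibliography}

\end{document}
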